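\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\begin{frontmatter}

\title{Elementary equivalence of finitely presented groups is not arithmetical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
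We determine the complexity of elementary equivalence for finitely presented groups. For every $\Pi^0_\omega$ set $\PP$ of primes we construct a finitely presented group $G$, with decidable word problem, such that an explicit semidirect product $H_p=\Z^2\rtimes G$ is an elementary extension of $G$ if $p\in\PP$ and is not elementarily equivalent to $G$ otherwise. Hence elementary equivalence of finitely presented groups has Turing degree $\mathbf 0^{(\omega+1)}$, even when one of the two groups is a suitable fixed group, and no arithmetical condition on presentations characterizes it. Moreover, no bounded number of quantifier alternations suffices to separate the theories of finitely presented groups.
\end{abstract}

\begin{keyword}
Elementary equivalence \sep Finitely presented group \sep Coarse coordinatization \sep Quasi-cocycle \sep Hyperarithmetical hierarchy
\MSC 03C60 \sep 20F10 \sep 03D40 \sep 20E06
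\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper concerns the classification program formulated by Myasnikov and Sohrabi in~\cite{MS}. They ask for an algebraic explanation of elementary equivalence of finitely generated groups, and for an algebraic description of the groups elementarily equivalent to a given one. Their own setting is that of nilpotent groups. We take up these two questions for finitely presented groups, together with a third which is closely tied to them.

\begin{prob}
Is there an algebraic criterion for two finitely presented groups to be elementarily equivalent?
\end{prob}
\begin{prob}
Given a finitely presented group $G$, is there an algebraic description of the finitely presented groups elementarily equivalent to $G$?
\end{prob}
\begin{prob}
Is there an $n$ such that finitely presented groups satisfying the same sentences with $n$ alternations of quantifiers are elementarily equivalent?
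\end{prob}

To make the first two problems precise we require only that the criterion be an \emph{arithmetical} condition on the presentations. This allows any statement with a fixed number of quantifiers over integers, elements, finitely generated subgroups, finitely presented groups and homomorphisms between the latter. Having the same finite quotients, being commensurable, and becoming isomorphic after taking the direct product with $\Z$ are conditions of this kind. We show that all three problems have negative answers, and we find the exact complexity of elementary equivalence.

In~\cite{MS} elementary equivalence differs from isomorphism because of one abelian section of the group, the special gap, in which first-order logic fails to recognize a generating set. The action of $\Z$ on that section is not interpretable, and the resulting ambiguity is finite. Our idea is to build a finitely presented group with an abelian normal subgroup $\A$, of infinite rank, on which the action of $\Z$ \emph{is} essentially interpretable, while the way the generators of the group produce the elements of $\A$ remains invisible. The first property lets sentences of the group express arbitrarily complicated facts about $\A$. The second lets a non-computable isomorphism $\A\cong\A\times\Z^2$ give rise to an elementary equivalence of finitely presented groups.

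The results are stated in Section~\ref{main:sec}. In the first part of the paper (Sections~\ref{abelian:sec}--\ref{group:sec}) we construct the group. In the second (Sections~\ref{embedding:sec}--\ref{word:sec}) we study its elementary theory and its word problem.

The known classification theorems point in the opposite direction. Oger~\cite{oger91} proved that finitely generated finite-by-nilpotent groups $G$ and $H$ are elementarily equivalent exactly when $G\times\Z\cong H\times\Z$. For nilpotent groups, \cite{MS} describes all such $H$ by deforming a $2$-cocycle. Lasserre and Oger~\cite{LO} gave an algebraic criterion for polycyclic-by-finite groups. The finitely generated models of the theory of non-abelian free groups were found by Kharlampovich and Myasnikov~\cite{KM} and by Sela~\cite{sela6}, and Sela~\cite{sela7} classified the torsion-free hyperbolic groups by their elementary cores.

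On the negative side, elementary equivalence of finitely presented groups is undecidable, because triviality is undecidable by the Adian--Rabin theorem~\cite{LS}. This does not exclude a criterion, since isomorphism itself is undecidable. Belegradek~\cite{bel} realized every arithmetical degree by a first-order problem about elements of one nilpotent group. Oger~\cite{oger01} found, for each $n$, nilpotent groups which are separated by $n+1$ alternations of quantifiers but not by $n$; finite generation is not required there. Recently Kharlampovich, Miasnikov and Osin~\cite{KMO} found $2^{\aleph_0}$ pairwise non-isomorphic, elementarily equivalent, finitely generated center-by-metabelian groups. We know of no earlier negative answer to any of Problems 1--3.

\section{Preliminaries, the method and the main results}\label{main:sec}

We first fix notation and record the facts which will be quoted. The results and an outline of their proofs are in Subsection~\ref{approach:sec}.

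\subsection{Preliminaries on logic and computability}

Our references are~\cite{hodges} and~\cite{AK}. We write $G\equiv H$ for elementary equivalence and $G\prec H$ if $G$ is an elementary subgroup of $H$. As in~\cite{MS}, $\langle X,\Z\rangle$ is the two-sorted structure consisting of an abelian group $X$, the ring $\Z$, and the action of $\Z$ on $X$.

A star denotes the ultrapower over a fixed non-principal ultrafilter on $\N$. Ultraproducts of sets or maps are called \emph{internal}. We use {\L}o\'s's theorem (\emph{transfer}) and the fact that a decreasing sequence of non-empty internal sets has non-empty intersection (\emph{saturation}).

We abbreviate ``computably enumerable'' to c.e. A set $\PP\subseteq\N$ is $\Pi^0_\omega$ if there is a computable family of sentences $\varphi_{p,k}$ of arithmetic such that
\begin{equation}\label{pi:eqn}
p\in\PP\iff \N\models\varphi_{p,k}\ \text{ for all }k.
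\end{equation}
These are the complements of the sets which are c.e.\ relative to $Th(\N)$. The degree of $Th(\N)$ is $\mathbf 0^{(\omega)}$. So there are $\Pi^0_\omega$-complete sets with respect to many-one reducibility, and they have Turing degree $\mathbf 0^{(\omega+1)}$.

\subsection{Recursively presented groups}

We put $[g,x]=gxg^{-1}x^{-1}$, and we write abelian normal subgroups additively when convenient. For amalgams, HNN extensions and their trees see~\cite{LS,serre}.

A \emph{recursive presentation} has a c.e.\ set of generators and a c.e.\ set of relators. The countable groups constructed below come with such presentations, and the embeddings used to construct them are computable on generators. A subgroup generated by a c.e.\ set of words is again recursively presented.

\begin{fact}\label{higman}
Every recursively presented group $D$ embeds computably in a finitely presented group $M$. If $D$ has decidable word problem, then $M$ can be chosen with decidable word problem and with decidable membership in $D$.
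\end{fact}

Indeed, if $d_1,d_2,\dots$ generate $D$ and $d_0=1$, then $D$ embeds in the finitely generated HNN extension of $D*\langle a,b\rangle$ which conjugates each $b^{-i}ab^i$ to $d_ia^{-i}ba^i$. The first assertion is now Higman's theorem~\cite{higman}. Suppose $D$ has decidable word problem. Membership in the associated subgroups is decided by projecting to $\langle a,b\rangle$, so by Britton's lemma the HNN extension has decidable word problem and decidable membership in $D$. By~\cite{BORS}, a finitely generated group with decidable word problem is an undistorted subgroup of a finitely presented group with computably bounded Dehn function. This gives the second assertion.

\subsection{The method and statement of the main results}\label{approach:sec}

Let $G$ be a group with an epimorphism $\eps:G\to\Z$. For a prime $p$ define
$$H_p=\Z^2\rtimes G,\qquad g\cdot(x,y)=(x,\;y+p\,\eps(g)\,x).$$
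If $G$ is finitely presented, then a finite presentation of $H_p$ is computable from $p$. Our main theorem says that the set of primes with $H_p\equiv G$ can be any $\Pi^0_\omega$ set.

\begin{thm}[Realization Theorem]\label{mainthm}
Let $\PP$ be a $\Pi^0_\omega$ set of primes. There are a finitely presented group $G$ with decidable word problem and an epimorphism $\eps:G\to\Z$ such that for every prime $p$:
\begin{enumerate}
\item[(a)] if $p\in\PP$, then $G\prec H_p$;
\item[(b)] if $p\notin\PP$, then $G\not\equiv H_p$.
\end{enumerate}
\end{thm}

The next two theorems answer Problems 1--3.

\begin{thm}\label{degree:thm}
The set of pairs of finite presentations of elementarily equivalent groups is $\Pi^0_\omega$-complete. Moreover, there is a finitely presented group $G$ such that the set of finite presentations of groups elementarily equivalent to $G$ is $\Pi^0_\omega$-complete. In particular, neither set is arithmetical, or even computable from $Th(\N)$.
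\end{thm}

\begin{thm}\label{alternation:thm}
There is a finitely presented group $G$ with the following property. For every $n$ there is a finitely presented group $H\geq G$ such that the inclusion preserves all formulas with at most $n$ alternations of quantifiers, but $G\not\equiv H$.
\end{thm}

Here is the plan of the proof. In Section~\ref{abelian:sec} we code $\PP$ by abelian groups $B_p$. If $p\in\PP$, then $\Z$ is a direct summand of $B_p$. Otherwise a sentence of $\langle B_p,\Z\rangle$ prevents this. Let $A$ be the direct sum of infinitely many copies of each $B_p$ and let $\A=A\times A$. The group $G$ will contain $\A$ as a normal subgroup and will act on the part coming from $B_p$ by the same matrices as on $\Z^2\leq H_p$. Part (b) then follows by interpreting a two-sorted module, in the manner of Mal'cev~\cite{malcev} and~\cite{MS}.

For $p\in\PP$ there is an isomorphism of $G$-modules $\A\to\A\times\Z^2$ which shifts the summands $\Z$ from some point on. In an ultrapower we may start the shift at an infinite point. To extend it to the group we need a crossed homomorphism with prescribed values on $\A^*$. It is obtained in Section~\ref{embedding:sec} from what we call a \emph{coarse coordinatization} of $G$. This is a quasi-cocycle with values in a module $\LL\supseteq\A$ in which the non-zero elements of late summands of $\A$ are large.

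The remaining task is to make $G$ finitely presented without losing the coarse coordinatization. Ould Houcine~\cite{OH} proved a version of Higman's theorem which preserves the center, but we need more control than that. We apply Higman's theorem only to subgroups on which the coordinatization is bounded, and glue the resulting groups together. Section~\ref{coarse:sec} shows that the coordinatization survives the gluing; that argument is in the spirit of the constructions of quasi-cocycles by Fujiwara~\cite{fujiwara} and by Hull and Osin~\cite{HO}. Sections~\ref{present:sec} and~\ref{group:sec} show that finitely many such subgroups account for all the relations.

\section{Two-sorted modules and arithmetical truth}\label{abelian:sec}

Throughout the paper $\PP$ is a set of primes given by~\eqref{pi:eqn}. Coding by infinite divisibility is a familiar device in computable abelian group theory; see for example~\cite{DM}. We need a form of it which can be read in $\langle X,\Z\rangle$.

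For an abelian group $X$ define an increasing sequence of subgroups by $\rho_0(X)=0$ and
$$\rho_{m+1}(X)=\bigcap_{j\geq0}\bigl(\rho_m(X)+2^jX\bigr)+\bigcap_{j\geq0}\bigl(\rho_m(X)+3^jX\bigr).$$
By induction, $\rho_m(\Z)=0$, and every homomorphism $X\to X'$ maps $\rho_m(X)$ into $\rho_m(X')$. The powers of $2$ and of $3$ are definable in the ring $\Z$. So $\rho_m(X)$ is definable in $\langle X,\Z\rangle$ by a formula depending only on $m$.

Let $r\in\{2,3\}$ and let $(B_i,b_i)_{i\geq0}$ be abelian groups with distinguished elements. We define two new such pairs $(B,b)$.
\begin{itemize}
\item $\exists_r(B_i,b_i)$: adjoin to $\bigoplus B_i$ elements $y_i$ with $y_i=b_i+ry_{i+1}$, and put $b=y_0$.
\item $\forall_r(B_i,b_i)$: first renumber the sequence so that each term is repeated infinitely often, then adjoin to $\bigoplus B_i$ elements $b$ and $y_i$ with $b=b_i+r^iy_i$.
\end{itemize}
Call a pair $(B,b)$ \emph{$r$-live} if some homomorphism $B\to\Z$ sends $b$ to a power of $r$, possibly $1$. Call it \emph{$m$-dead} if $b\in\rho_m(B)$.

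\begin{lem}\label{live:lem}
\begin{enumerate}
\item[(a)] If some $(B_i,b_i)$ is $r$-live, then so is $\exists_r(B_i,b_i)$. If all are $m$-dead, then $\exists_r(B_i,b_i)$ is $(m+1)$-dead.
\item[(b)] If all $(B_i,b_i)$ are $(5-r)$-live, then $\forall_r(B_i,b_i)$ has a homomorphism to $\Z$ with $b\mapsto1$. If one is $m$-dead, then $\forall_r(B_i,b_i)$ is $(m+1)$-dead.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Extend $f:B_i\to\Z$ by zero on the other $B_j$, by $y_j\mapsto r^{i-j}f(b_i)$ for $j\leq i$, and by $y_j\mapsto0$ for $j>i$. This proves the first claim. The second follows from $b=\sum_{i<j}r^ib_i+r^jy_j$.

(b) Let $f_i:B_i\to\Z$ with $f_i(b_i)$ prime to $r$. After multiplying $f_i$ by an integer we have $f_i(b_i)\equiv1\pmod{r^i}$, and then the $f_i$ extend with $b\mapsto1$. If one pair is $m$-dead, then $b\in\rho_m(B)+r^iB$ for infinitely many $i$, hence for all $i$.
\end{proof}

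\begin{prop}\label{Bp:prop}
There are abelian groups $B_p$, recursively presented uniformly in the prime $p$ and each containing an element of infinite order, such that:
\begin{enumerate}
\item[(a)] if $p\in\PP$, then $\Z$ is a direct summand of $B_p$;
\item[(b)] if $p\notin\PP$, then $\rho_m(B_p)=B_p$ for some $m$.
\end{enumerate}
\end{prop}
\begin{proof}
From $r$ and a prenex sentence of arithmetic with $m$ quantifiers we compute a recursively presented pair which is $r$-live if the sentence is true and $m$-dead if it is false. For $m=0$ take $(\Z,1)$ or $(0,0)$. The inductive step is Lemma~\ref{live:lem}, applied to the numerical instances of the first quantifier.

Take these pairs for $r=3$ and the sentences $\varphi_{p,0},\varphi_{p,1},\dots$, and apply $\forall_2$ to obtain $(B,b)$. Let $B^\infty$ be the direct limit of the tensor powers of $B$ under the maps $x\mapsto x\otimes b$.

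If $p\in\PP$, there is $f:B\to\Z$ with $f(b)=1$. Its tensor powers define an epimorphism $B^\infty\to\Z$. If $p\notin\PP$, then $b\in\rho_m(B)$ for some $m$. An element $x$ of a tensor power is the image of $b$ under the homomorphism $B\to B^\infty$, $y\mapsto x\otimes y$. Hence $\rho_m(B^\infty)=B^\infty$. Since $\rho_1(\Z[1/2])=\Z[1/2]$, the group $B_p=B^\infty\oplus\Z[1/2]$ is as required.
\end{proof}

\section{Coarse coordinatization}\label{coarse:sec}

In this section we define the module $\LL$ and its bounded subsets, and we show that coarse coordinatizations extend to certain amalgams and HNN extensions.

\subsection{The module of coordinates}

Fix a computable sequence of primes $p_1,p_2,\dots$ in which every prime occurs infinitely often. Read the relators of $B_{p_i}$ as group words, triangulate the presentation complex, and let $Y_i$ be the $i$-th barycentric subdivision of this triangulation. Thus $H_1(Y_i)=B_{p_i}$. Let $Y$ be the disjoint union of the $Y_i$ and put
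$$L_i=C_1(Y_i)/\partial C_2(Y_i),\qquad L=\bigoplus_iL_i,\qquad A=\ker\bigl(\partial:L\to C_0(Y)\bigr)=\bigoplus_iB_{p_i}.$$
A subgraph of $Y$ is \emph{$k$-small} if it has at most $k$ edges outside $Y_1\cup\dots\cup Y_k$. Let $N_k\subseteq L$ be the set of classes of chains supported on $k$-small subgraphs. Then $\Z N_k=N_k$, $N_k+N_k\subseteq N_{2k}$ and $L=\bigcup_kN_k$.

\begin{lem}\label{small:lem}
\begin{enumerate}
\item[(a)] For every $k$ there is $k'$ with $A\cap N_k\subseteq L_1\oplus\dots\oplus L_{k'}$.
\item[(b)] If $y\in L$, $m\neq0$ and $my\in A+N_k$, then $y\in A+N_k$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $i>k$, the $i$-th component of an element of $A\cap N_k$ is a combination of circuits of length at most $k$. Consider barycentric coordinates in the original triangulation of $Y_i$. Each of them varies by at most $(2/3)^i$ along an edge of $Y_i$, and at every point one of them is at least $1/3$. If $k(2/3)^i<1/3$, each of our circuits therefore lies in the open star of an original vertex, and is null-homotopic.

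(b) Let $my$ be a cycle plus a chain on a $k$-small subgraph $\Sigma$, to which we add all vertices of $Y$. The group $C_0(Y)/\partial C_1(\Sigma)$ is free abelian on the components of $\Sigma$. So $m\,\partial y\in\partial C_1(\Sigma)$ implies $\partial y\in\partial C_1(\Sigma)$.
\end{proof}

Let $J:L\to L$ be multiplication by $p_i$ on $L_i$. Define
$$\LL=L\times L,\qquad \A=A\times A,\qquad T(x,y)=(x,\;y+Jx).$$
A subset of $\LL$ is \emph{bounded} if it lies in some $N_k\times N_k$. The sum of two bounded sets is bounded, and so is the union of the images of a bounded set under all the maps $\pm T^n$. We write $f\approx f'$ if $f-f'$ stays in one bounded set as all the variables range over their domains.

\begin{defn}
Let $G$ be a group with normal subgroup $\A$, and let $\eps:G\to\Z$ be a homomorphism such that $gag^{-1}=T^{\eps(g)}a$ for $a\in\A$. Let $g\in G$ act on $\LL$ as $T^{\eps(g)}$. A \emph{coarse coordinatization} of $G$ is a map $q:G\to\LL$ such that
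$$q(gh)\approx q(g)+g\,q(h)\quad(g,h\in G),\qquad q(a)\approx a\quad(a\in\A).$$
A group with such a map is called \emph{coordinatized}. It is \emph{central} if $\eps=0$. A subgroup $D$ of a central coordinatized group is \emph{null} if $D\cap\A=1$ and $q(D)$ is bounded.
\end{defn}

The following are central coordinatized groups.
\begin{itemize}
\item The group $\LL$, with the identity map.
\item The product $\A\times M$, for any group $M$, with the projection to $\A$.
\item The \emph{twist} $G[\sigma]$ of a central coordinatized group $G$ by $\sigma=\pm T^n$. It is the same group, with the element $a\in\A$ renamed $\sigma a$ and with $q$ replaced by $\sigma q$.
\item The central product $G_1\circ G_2$ over $\A$ of central coordinatized groups, with $q(g_1g_2)\approx q(g_1)+q(g_2)$.
\end{itemize}

\subsection{Extension along a tree}

\begin{prop}\label{tree:prop}
Let $G_1$ and $G_2$ be central coordinatized groups, and let $G$ be of one of the following two kinds.
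\begin{enumerate}
\item[(a)] $G=G_1*_PG_2$, where $P=\A\times D$ and $D$ is null in both factors.
\item[(b)] $G=\langle G_1,t\mid t\theta(x)t^{-1}=x\ (x\in P)\rangle$, where $\A\leq P\leq G_1$ and $\theta:P\to G_1$ is an embedding with $\theta|_\A=T^{-1}$ and $q\theta\approx T^{-1}q$. We put $\eps(t)=1$, and we assume that every path of three edges in the Bass--Serre tree has pointwise stabilizer $\A$.
\end{enumerate}
Then $G$ has a coarse coordinatization which agrees with the given ones on the vertex groups up to $\approx$.

In case (a), let $\Omega\subseteq G_1\cup G_2$ be a set on which $q$ is bounded. Then the coordinatization can be chosen to be bounded on the set of all products $x_1\cdots x_n$ of elements of $\Omega$ taken alternately from $G_1\setminus P$ and $G_2\setminus P$.
\end{prop}
\begin{proof}
Put $E=P$ in case (a), and $E=\A$, $\Omega=\emptyset$ in case (b). Let $\pi:E\to\A$ be the projection, so that $q\approx\pi$ on $E$. Let $e$ be the base edge of the tree, with stabilizer $P$. Let $\X$ be the set of $x\in G$ such that $xe$ and $e$ are distinct and share a vertex. Then $\X=\X^{-1}=E\X E$.

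\emph{Step 1: short words.} A \emph{letter} is an element of a vertex group or $t^{\pm1}$. Put $q(t^{\pm1})=0$, and give a word $x_1\cdots x_n$ in letters the value $\sum_ix_1\cdots x_{i-1}\,q(x_i)$. By the normal form theorem, a word of bounded length which represents $1$ is reduced to the empty word in boundedly many moves. A move multiplies two neighboring letters of one vertex group, deletes a trivial letter, or applies a defining relation of the amalgam or HNN extension. Each move changes the value by a bounded amount.

Every $x\in\X\cup P$ is a word of at most three letters. Let $q_0(x)$ be the value of a shortest such word. We have shown that for each fixed $n$
\begin{equation}\label{short:eqn}
\sum_{i=1}^nx_1\cdots x_{i-1}\,q_0(x_i)\approx0\qquad(x_i\in\X\cup P,\ x_1\cdots x_n=1).
\end{equation}

\emph{Step 2: exact symmetries.} We modify $q_0$ to a function $\psi$ on $\X$ which vanishes on $\Omega\cap\X$ and satisfies
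\begin{equation}\label{exact:eqn}
\psi(hxh')=\pi(h)+\psi(x)+x\,\pi(h'),\qquad\psi(x^{-1})=-x^{-1}\psi(x)
\end{equation}
for $x\in\X$ and $h,h'\in E$. By~\eqref{short:eqn}, $q_0$ has these properties up to $\approx$.

Choose a representative $r$ of each class $ErE\cup Er^{-1}E$ in $\X$. Call the class \emph{special} if it meets $\Omega$ or if $r^{-1}\in ErE$. In the first case $q_0(r)$ lies in $\A$ up to a uniformly bounded error. In the second case $\eps(r)=0$, and the same is true of $2q_0(r)$, hence of $q_0(r)$ by Lemma~\ref{small:lem}(b). So we can choose $\psi(r)\approx q_0(r)$ with $\psi(r)\in\A$ for the special classes. Extend $\psi$ to $\X$ by~\eqref{exact:eqn}, using one expression $hr^{\pm1}h'$ for each element. Then $\psi\approx q_0$.

The errors in~\eqref{exact:eqn}, and the values of $\psi$ on $\Omega\cap\X$, are therefore bounded. They also lie in $\A$. Indeed, on a special class all values of $\psi$ lie in $\A$. On any other class $\psi$ is congruent modulo $\A$ to $\psi(r)$ on $ErE$, and to $-r^{-1}\psi(r)$ on the disjoint set $Er^{-1}E$. By Lemma~\ref{small:lem}(a), all these errors and values lie in the first $k'$ summands $L_i\times L_i$, for some $k'$. Compose $\psi$ and $\pi$ with the projection which kills those summands. It commutes with $T$ and changes values by a bounded amount, and the required properties now hold exactly.

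\emph{Step 3: summation along paths.} In case (a), a \emph{frame} of an edge $e'$ is an element $g$ with $ge=e'$. In case (b), choose in each $G$-orbit of unoriented paths of three edges a representative with middle edge $e$. A \emph{frame} of such a path is an element carrying the representative onto it. Since $G$ acts without inversions, in both cases the frames of one object form a left coset of $E$.

Let $g,g'\in G$. If $ge=g'e$, put $I(g,g')=g\,q_0(g^{-1}g')$. Otherwise let $e_0=ge,e_1,\dots,e_n=g'e$ be the edges of the shortest path containing $ge$ and $g'e$. Put $g_0=g$ and $g_n=g'$. For $0<i<n$ let $g_i$ be a frame of $e_i$ in case (a), and of $e_{i-1}e_ie_{i+1}$ in case (b). Define
$$I(g,g')=\sum_{i=0}^{n-1}g_i\,\psi(g_i^{-1}g_{i+1}).$$
By~\eqref{exact:eqn}, replacing a frame $g_i$ by $g_ih$ adds $g_i\pi(h)$ to one term and subtracts it from the next. So $I$ does not depend on the frames, and hence $I(fg,fg')=fI(g,g')$ for $f\in G$. Also by~\eqref{exact:eqn}, a term changes sign when $g_i$ and $g_{i+1}$ are interchanged.

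We claim that
\begin{equation}\label{triangle:eqn}
I(g,g')+I(g',g'')+I(g'',g)\approx0.
\end{equation}
Use one fixed frame for each object in all three sums. The side from $g$ to $g'$ shares edges $e_0,\dots,e_m$ with the side from $g$ to $g''$, and edges $e_{m'},\dots,e_n$ with the side from $g''$ to $g'$. As we are in a tree, $m\leq m'\leq m+1$. The terms with $i<m-1$ or $i>m'$ cancel against terms of the other two sums, and at most three terms are left. The same applies to each side. What remains is a sum along a closed chain of at most nine elements of $G$, with consecutive quotients in $\X\cup P$. It is bounded by~\eqref{short:eqn}, which proves the claim.

Put $q(g)=I(1,g)$. Equivariance of $I$ and~\eqref{triangle:eqn} give $q(gh)\approx q(g)+g\,q(h)$. On the vertex groups the new $q$ is given by $\psi$ or $q_0$, so it agrees with the old one up to $\approx$. Finally, for an alternating product $x_1\cdots x_n$ of elements of $\Omega$, the partial products are frames, and $q(x_1\cdots x_n)=\sum\psi(x_i)=0$.
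\end{proof}

Let $D$ be a null subgroup of a central coordinatized group $\Gamma$, and let $D\leq M$. To \emph{attach $M$ along $D$} is to form $\Gamma*_{\A\times D}(\A\times M)$.

\begin{cor}\label{attach:cor}
The result of attaching $M$ along $D$ is a central coordinatized group in which $M$ and all null subgroups of $\Gamma$ are null. Given finitely many null subgroups $V\geq D$ of $\Gamma$, we may arrange that each $\langle V,M\rangle$ is null too.
\end{cor}
\begin{proof}
Let $\Omega$ be the union of $M$ and the given subgroups $V$. Both $V$ and $M$ meet $\A\times D$ in $D$. So every element of $\langle V,M\rangle$ outside $D$ is an alternating product as in Proposition~\ref{tree:prop}, and no such product lies in $\A$.
\end{proof}

\section{Finite presentations modulo centrality}\label{present:sec}

We now deal with all relations except those which say that $\A$ is central.

\begin{defn}
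A \emph{presentation modulo centrality} of a central coordinatized group $\Gamma$ consists of a c.e.\ set $X$ and c.e.\ sets $R$, $\W$ of words in $X$ such that
$$\Gamma=\langle X\mid R,\ [w,x]\ (w\in\W,\ x\in X)\rangle$$
and $\W$ generates $\A$. It is \emph{finite} if $X$ and $R$ are finite. It is \emph{bounded} if $q(X)$ is bounded and the words of $R$ have bounded length.
\end{defn}

\begin{prop}\label{embed:prop}
Let $\Gamma$ have a bounded presentation $(X,R,\W)$ modulo centrality. Then $\Gamma$ embeds over $\A$ in a central coordinatized group $K$ such that:
\begin{enumerate}
\item the two coordinatizations agree on $\Gamma$ up to $\approx$;
\item $K$ has a bounded presentation modulo centrality whose generators include $X$;
\item $K$ has a finite presentation modulo centrality.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U=\langle X\mid R\rangle$. Triangulate its presentation complex, with base vertex $o$. Let $\Delta'$ and $\Delta$ be the first and second barycentric subdivisions. Color the vertices of $\Delta'$ by $0,1,2$ according to dimension. A \emph{$j$-star} is the closed star in $\Delta$ of a vertex of $\Delta'$ of color $j$. The stars are contractible, every simplex of $\Delta$ lies in one of them, and distinct $j$-stars are disjoint.

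Join each vertex of $\Delta$ to $o$ inside the cell of the presentation complex whose interior contains it. An oriented edge $uv$ of $\Delta$ then determines an element $\gamma_{uv}\in\pi_1(\Delta,o)=U$. It is read along a boundary arc of one cell, so it is a word of bounded length in $X$. For vertices $u,v$ of one $j$-star, let $\gamma^j_{uv}$ be the product of these labels along a path from $u$ to $v$ in that star. It does not depend on the path. It too has bounded length, since there is a path with at most two edges. We use the same symbols for the images in $\Gamma$.

\emph{Three null subgroups.} Let $F$ be the free group on the vertices of $\Delta$, and put $K_0=\Gamma*_\A(\A\times F)$. For an edge $uv$ put
$$g_{uv}=u^{-1}\gamma_{uv}v\in K_0.$$
Let $V_j$ be generated by the $g_{uv}$ with $uv$ in a $j$-star. Since the $j$-stars are disjoint, every non-trivial element of $V_j$ has the form
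\begin{equation}\label{Vj:eqn}
\prod_{i=1}^nu_i^{-1}\gamma^j_{u_iv_i}v_i,\qquad u_i\neq v_i,\quad v_i\neq u_{i+1}.
\end{equation}
Its image in $F$ is a non-empty reduced word, so $V_j\cap\A=1$.

In~\eqref{Vj:eqn}, move to the front those $\gamma^j_{u_iv_i}$ which lie in $\A$. They belong to one bounded subset of $\A$, so by Lemma~\ref{small:lem}(a) their product is bounded. What is left is an alternating product of non-trivial elements of $F$ and elements $\gamma^j_{uv}\notin\A$. Apply Proposition~\ref{tree:prop}(a), with $\Omega$ consisting of $F$ and all the $\gamma^j_{uv}$. This coordinatizes $K_0$ so that $V_0,V_1,V_2$ are null.

\emph{The group $K$.} For $i\neq j$, let $V_{ij}\leq V_i\cap V_j$ be generated by the $g_{uv}$ with $uv$ in both an $i$-star and a $j$-star. Embed $V_{ij}$ in a finitely presented group $\Phi_{ij}=\Phi_{ji}$ by Fact~\ref{higman}. Attach the three groups $\Phi_{ij}$ along the $V_{ij}$, one after another. By Corollary~\ref{attach:cor} we can do this so that the subgroups
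$$D_j=\langle V_j,\Phi_{ij},\Phi_{jk}\rangle,\qquad\{i,j,k\}=\{0,1,2\},$$
are null. Embed each $D_j$ in a finitely presented group $M_j$ and attach $M_j$ along $D_j$. The result is $K$, and (1) holds.

For (2), take as generators $X$, the vertices of $\Delta$, and the elements of the $\Phi_{ij}$ and $M_j$, named by words. The relations are $R$, the multiplication tables of these six groups, and the equations identifying the $g_{uv}$ and the elements of the $\Phi_{ij}$ with their images under the chosen embeddings. The set $\W$ is unchanged.

\emph{A finite presentation.} Let $U^+$ be the quotient of $M_0*M_1*M_2*\langle o\rangle$ in which the two copies of each $\Phi_{ij}$ are identified. It is finitely presented, since the $\Phi_{ij}$ are finitely generated. For an edge $uv$ in a $j$-star, let $\hat g_{uv}\in U^+$ be the image of $g_{uv}\in M_j$. This does not depend on $j$. For an edge path $\lambda$, let $\hat g(\lambda)$ and $\gamma(\lambda)$ be the products of the labels along $\lambda$. Every triangle lies in a star, so $\lambda\mapsto o\,\hat g(\lambda)\,o^{-1}$, on loops at $o$, defines a homomorphism $h:U\to U^+$.

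Let $K^+$ be the quotient of $U^+$ in which $h(\W)$ is made central. The natural map $U^+\to K$ sends $h(x)$ to $x$ for $x\in X$, so it factors through $K^+$. In the other direction, send $x\in X$ to $h(x)$, send the $\Phi_{ij}$ and $M_j$ to themselves, and send a vertex $u$ to
$$h(\gamma(\lambda))^{-1}\,o\,\hat g(\lambda),$$
where $\lambda$ is a path from $o$ to $u$. By the definition of $h$ this does not depend on $\lambda$. Using the paths $\lambda$ and $\lambda\cdot uv$, we see that $g_{uv}$ goes to $\hat g_{uv}$. So all relations of the presentation in (2) hold in $K^+$. The two homomorphisms are mutually inverse on generators. Hence $K\cong K^+$, which proves (3).
\end{proof}

\section{The group $G$}\label{group:sec}

It remains to enforce by finitely many relations both the centrality of $\A$ and the action of $T$. We do this with commuting copies of groups from Proposition~\ref{embed:prop}: an element which lies in two commuting subgroups is central in both.

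\subsection{Construction}

The group $\LL$ has a bounded presentation $(X,R,\W)$ modulo centrality. The generators are the pairs $(me,ne)$, with $e$ an edge of $Y$ and $m,n\in\Z$. The relations express commutativity, additivity in $(m,n)$, and the vanishing of boundaries of triangles. The set $\W$ consists of the words which represent pairs of cycles. Let $C\geq\LL$ be the group given by Proposition~\ref{embed:prop}.

Put $\sigma=-T$ and $\Gamma=C\circ C[\sigma]$. Write $c'$ and $c''$ for the copies of $c\in C$ in the two factors. Thus $a''=(\sigma a)'$ for $a\in\A$.

\begin{lem}
$\Gamma$ has a bounded presentation modulo centrality.
\end{lem}
\begin{proof}
Take two copies of a bounded presentation of $C$ whose generators include $X$, and make the generators of different copies commute. Note that $X=-X=\sigma X$. For each word $w$ in $X$ add a generator $d_w$, with the relations
$$d_\emptyset=1,\qquad d_{wx}=d_w\,x''\,((\sigma x)')^{-1}\quad(x\in X),\qquad d_w=1\quad(w\in\W).$$
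The first two kinds define $d_w$ to be $w''((\sigma w)')^{-1}$, and the third identifies the two copies of $\A$ as in $\Gamma$. Since $q(w)\approx w$ on $\LL\leq C$, we have $q(d_w)\approx\sigma w-\sigma w=0$.
\end{proof}

Let $K\geq\Gamma$ be the group given by Proposition~\ref{embed:prop}, and put
$$P=C\circ K[-1]\circ K\circ C[T].$$
Write $x_i$ for the copy of $x$ in the $i$-th factor. Consider the subgroups
$$D_{12}=\{c_1c'_2:c\in C\},\quad D_{23}=\{k_2k_3:k\in K\},\quad D_{34}=\{c''_3c_4:c\in C\}.$$
In each of them the two twists add up to zero. So each is the image of a homomorphism with kernel $\A$, and each is null. They are finitely generated and recursively presented. Embed them in finitely presented groups $M_{12}$, $M_{23}$, $M_{34}$.

Let $Q$ be obtained from $K[-1]\circ K\circ C[T]$ by attaching $M_{23}$ and $M_{34}$ along $D_{23}$ and $D_{34}$. Let $\widetilde Q$ be obtained from a separate copy of $C\circ K[-1]\circ K$ by attaching $M_{12}$ along $D_{12}$. By Proposition~\ref{tree:prop}(a),
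$$G_1=C\circ\bigl(Q*_\A\widetilde Q[T^{-1}]\bigr)$$
is a central coordinatized group. We regard $P$ as a subgroup of $C\circ Q\leq G_1$.

There is a second embedding $\theta:P\to G_1$. It sends the first three factors to their copies in $\widetilde Q[T^{-1}]$, and it sends $c_4$ to $c_1$. On both parts $\theta|_\A=T^{-1}$ and $q\theta\approx T^{-1}q$. Define
$$G=\langle G_1,t\mid t\theta(x)t^{-1}=x\ (x\in P)\rangle,\qquad\eps(G_1)=0,\quad\eps(t)=1.$$
Then $\A$ is normal in $G$, and $g\in G$ acts on it as $T^{\eps(g)}$.

\subsection{Properties of $G$}

\begin{prop}\label{fp:prop}
$G$ is finitely presented.
\end{prop}
\begin{proof}
Take finite presentations $(X_C,R_C,\W_C)$ and $(X_K,R_K,\W_K)$ of $C$ and $K$ modulo centrality. Let $\widehat G$ be generated by copies $X_1,X_4$ of $X_C$, copies $X_2,X_3$ of $X_K$, the generators of $M_{12},M_{23},M_{34}$, and $t$, subject to the following finitely many relations.
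\begin{enumerate}
\item Each $X_i$ satisfies $R_C$ or $R_K$, and different $X_i$ commute.
\item The relations of $M_{12},M_{23},M_{34}$ hold. For $x\in X_C$ and $y\in X_K$, the elements $x_1x'_2$, $y_2y_3$, $x''_3x_4$ equal their images in these three groups.
\item $M_{23}$ and $M_{34}$ commute with $X_1$, and $M_{12}$ commutes with $X_4$.
\item $tx_1t^{-1}=x_4$ for $x\in X_C$.
\end{enumerate}
These relations hold in $G$ if $M_{12}$ is read as $tM_{12}t^{-1}$. This gives a homomorphism $\widehat G\to G$, and we construct its inverse.

By (1) and (2), $w_2w_3=1$ in $\widehat G$ for $w\in\W_K$. So $w_2=w_3^{-1}$ commutes with both $X_2$ and $X_3$, and these two sets satisfy all relations of $K$. Likewise $w_1w'_2=w''_3w_4=1$ for $w\in\W_C$, so $X_1$ and $X_4$ satisfy all relations of $C$. The same equations identify the four copies of $\A$ as in $P$. We obtain a homomorphism $P\to\widehat G$.

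The image of $\A$ lies in both $\langle X_1\rangle$ and $\langle X_4\rangle$, so by (3) it commutes with the three groups $M_{ij}$. Hence $Q$ maps to $\widehat G$ with image commuting with $X_1$, and $\widetilde Q$ maps to $\widehat G$ with image commuting with $X_4$. By (4), the conjugate of the second map by $t^{-1}$ has image commuting with $X_1$, and it is $T^{-1}$ on $\A$. So $G_1$ maps to $\widehat G$, and the relations $t\theta(x)t^{-1}=x$ hold there. The resulting map $G\to\widehat G$ is inverse to the first one on generators.
\end{proof}

\begin{prop}\label{coord:prop}
$G$ has a coarse coordinatization. Moreover, the commutator subgroup of $G/\A$ has trivial centralizer in $G/\A$.
\end{prop}
\begin{proof}
A bar denotes reduction modulo $\A$. Thus
$$\bar P=\bar C\times\bar K\times\bar K\times\bar C,\qquad\bar G_1=\bar C\times\bigl((Q/\A)*(\widetilde Q/\A)\bigr).$$
The free product is the fundamental group of a tree of groups. One vertex group is the product of the last three factors of $\bar P$, with incident edge groups $D_{23}$, $D_{34}$ and $1$. Another is the image under $\theta$ of the first three factors, with incident edge groups $\theta(D_{12})$ and $1$.

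Let $x\in G$ fix a path of three edges in the Bass--Serre tree of $G$. We may assume that the middle edge is the base edge, so $x\in P$.

One outer edge gives $x\in gPg^{-1}$ with $g\in G_1\setminus P$, or $x\in g\theta(P)g^{-1}$ with $g\in G_1$. In either case the component of $\bar x$ in the free product fixes the first of the two vertices above and some other vertex, hence an incident edge. So the last three coordinates of $\bar x$ form an element conjugate into $D_{23}$ or $D_{34}$. In the same way the other outer edge, applied to $\theta(x)$, shows that the first three coordinates form an element conjugate into $D_{12}$.

By the second condition the third coordinate is trivial. By the first, so are the second and fourth. By the second again, so is the first. Hence $x\in\A$, and Proposition~\ref{tree:prop}(b) applies.

For the last assertion, note that $\bar G_1$ contains a free product of non-trivial groups, and so contains a commutator $c\neq1$. The fixed subtree of $c$ is non-empty and has diameter at most $2$. An element of $\bar G$ which commutes with all conjugates of $c$ fixes the center of every translate of this subtree. These centers form an unbounded set. So the element fixes a path of three edges and is trivial.
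\end{proof}

\section{The elementary embedding}\label{embedding:sec}

Fix $p\in\PP$. We prove that $G\prec H_p$. As in the last step of~\cite{MS}, we compare ultrapowers. Here the correction term must be linear over $\Z^*$, and we construct it by a back-and-forth argument.

Let $\Lambda$ be the sum of the $L_i$ with $p_i=p$, let $\pr:L\to\Lambda$ be the projection, and put $A_\Lambda=A\cap\Lambda$. By Proposition~\ref{Bp:prop}(a),
$$A_\Lambda=\bigoplus_{n\geq0}(\Z z_n\oplus B'_n),$$
where each bracket is one of the copies of $B_p$. Let $z$ be a new free generator, and let $W\leq A\oplus\Z z$ be the free abelian group on $z,z_0,z_1,\dots$. We identify $\Z^2\leq H_p$ with $\Z z\times\Z z$.

For each $n_0$ there is an isomorphism $\alpha:A\to A\oplus\Z z$ with $z_{n_0}\mapsto z$ and $z_{n+1}\mapsto z_n$ for $n\geq n_0$. It fixes the other $z_n$, the $B'_n$, and the summands with $p_i\neq p$. Taking $n_0$ infinite we obtain an internal isomorphism
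$$\alpha:A^*\to(A\oplus\Z z)^*,\qquad\alpha(a)=a+\delta(\pr a),$$
where $\delta:A_\Lambda^*\to W^*$ is internal and $\Z^*$-linear.

Let $N$ be the union of the sets $(N_k\cap\Lambda)^*$ over all standard $k$. It is a $\Z^*$-submodule of $\Lambda^*$ containing $\Lambda$. Since $n_0$ is infinite, Lemma~\ref{small:lem}(a) shows that $\delta$ vanishes on $A_\Lambda^*\cap N$.

\begin{defn}
An \emph{admissible map} is a $\Z^*$-linear map $S:\M\to W^*$, defined on a submodule of $\Lambda^*$ of the form
$$\M=A_\Lambda^*+N+\Z^*y_1+\dots+\Z^*y_r\qquad(r\in\N),$$
such that $S$ extends $\delta$, $S(N)=0$, and $S(\M\cap m\Lambda^*)\subseteq mW^*$ for all $m\in\Z^*$.
\end{defn}

\begin{lem}\label{extend:lem}
Admissible maps exist. For every admissible map and every $y\in\Lambda^*$ there is an admissible extension defined at $y$.
\end{lem}
\begin{proof}
For $r=0$ put $S(a+\nu)=\delta(a)$, where $a\in A_\Lambda^*$ and $\nu\in N$. This is well defined, and it is admissible by Lemma~\ref{small:lem}(b) and transfer.

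Now let $S:\M\to W^*$ be admissible. Let $\overline\M$ be the set of $x\in\Lambda^*$ with $mx\in\M$ for some $m\neq0$. As $W^*$ is torsion-free, the formula $S(x)=S(mx)/m$ extends $S$ linearly to $\overline\M$, and still $S(\overline\M\cap m\Lambda^*)\subseteq mW^*$. This settles the case $y\in\overline\M$.

Suppose $y\notin\overline\M$. We need a value $\eta\in W^*$ for $y$ such that
\begin{equation}\label{cong:eqn}
ay+x\in m\Lambda^*\ \Longrightarrow\ a\eta+S(x)\in mW^*\qquad(a,m\in\Z^*,\ m>0,\ x\in\M).
\end{equation}
Define $\M_k$ like $\M$, with $(N_k\cap\Lambda)^*$ in place of $N$. The set $\M_k$ and the restriction of $S$ to it are internal. By saturation it is enough to solve~\eqref{cong:eqn} for $x\in\M_k$, with $k$ fixed.

\emph{The conditions are pairwise compatible congruences.} Let $ay+x=mw$. Write $a=ga'$ and $m=gm'$ with $g=\gcd(a,m)$. The element $\tilde x=m'w-a'y$ satisfies $g\tilde x=x$, so it lies in $\overline\M$. Choose $c$ with $ca'\equiv1\pmod{m'}$ and put $x'=-c\tilde x$. Then $y-x'\in m'\Lambda^*$, and the conclusion of~\eqref{cong:eqn} is equivalent to
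$$\eta\equiv S(x')\pmod{m'W^*}.$$
For two such conditions, $x'_1-x'_2\in\overline\M\cap\gcd(m'_1,m'_2)\Lambda^*$. Hence $S(x'_1)-S(x'_2)\in\gcd(m'_1,m'_2)W^*$, and the two congruences have a common solution.

\emph{The moduli $m'$ are bounded in $\Z^*$.} Write $x=a_0+\nu+\sum c_iy_i$, where $a_0\in A_\Lambda^*$ and $\nu$ is supported on an internal $k$-small subgraph $\Sigma$. We argue internally. Let $\bar y$ and $\bar y_i$ be the images of $\partial y$ and $\partial y_i$ in $C_0(Y)/\partial C_1(\Sigma)$, the free abelian group on the components of $\Sigma$ (isolated vertices included). Passing to this quotient does not increase $\ell^1$-norms.

Since $y\notin\overline\M$, the vector $\bar y$ is not in the rational span of the $\bar y_i$. Form the matrix whose rows are $\bar y$ and a maximal independent subset of the $\bar y_i$, and let $d$ be a non-zero maximal minor. Then
$$|d|\leq\|\partial y\|_1\prod_{i=1}^r(1+\|\partial y_i\|_1).$$
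Expanding the minor along the row $\bar y$ gives an integral linear form which vanishes on all $\bar y_i$ and has value $d$ at $\bar y$. Applying it to $ay+x=mw$ gives $m\mid ad$, so $m'\mid d$. The bound on $|d|$ does not depend on $a$, $m$, $x$ or $\Sigma$.

By the Chinese remainder theorem, a family of pairwise compatible congruences in $W$ with bounded moduli has a common solution. Our family is internal, so transfer provides $\eta$.
\end{proof}

\begin{prop}\label{positive:prop}
If $p\in\PP$, then $G\prec H_p$.
\end{prop}
\begin{proof}
Let $q$ be a coarse coordinatization of $G$. We apply $\pr$, $\alpha$ and admissible maps to pairs coordinatewise. For an admissible $S:\M\to W^*$ put
$$G_S=\{g\in G^*:\pr q(g)\in\M\times\M\},\qquad f_S(g)=S(\pr q(g))\in W^*\times W^*.$$
On both $\Lambda^*\times\Lambda^*$ and $W^*\times W^*$ an element $g\in G^*$ acts by $(x,y)\mapsto(x,y+p\,\eps(g)x)$. So $\M\times\M$ is invariant and $S$ is equivariant.

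By transfer, $\pr q$ is a crossed homomorphism modulo $N\times N$, and it agrees with $\pr$ on $\A^*$ modulo $N\times N$. Since $S(N)=0$, it follows that $G_S$ is a subgroup containing $\A^*$, that
$$f_S(gh)=f_S(g)+g\,f_S(h),$$
and that $a+f_S(a)=\alpha(a)$ for $a\in\A^*$. Also $G\leq G_S$ and $f_S(G)=0$, because $\Lambda\subseteq N$.

Therefore $\Theta_S(g)=f_S(g)\cdot g$ defines a homomorphism $G_S\to H_p^*$ which is the identity on $G$. It maps $\A^*$ isomorphically onto $(\A\times\Z^2)^*$. Modulo these subgroups it is the inclusion of $G_S/\A^*$ in $G^*/\A^*=H_p^*/(\A\times\Z^2)^*$. So $\Theta_S$ is an isomorphism from $G_S$ onto $(\Z^2)^*\rtimes G_S$.

By Lemma~\ref{extend:lem}, any $S$ can be extended so that $G_S$ contains a prescribed element of $G^*$. Hence the $\Theta_S$ form a back-and-forth system between $G^*$ and $H_p^*$, and each of them preserves all formulas. A tuple from $G$ thus satisfies the same formulas in $G^*$ and $H_p^*$, and so in $G$ and $H_p$.
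\end{proof}

\section{The converse}\label{converse:sec}

\begin{prop}\label{negative:prop}
If $p\notin\PP$, then $G\not\equiv H_p$.
\end{prop}
\begin{proof}
In either group, let $\ZZ$ be the definable set of elements which commute with all commutators. By Proposition~\ref{coord:prop}, $\ZZ=\A$ in $G$ and $\ZZ=\A\times\Z^2$ in $H_p$.

Call $\tau$ \emph{primitive} if $[g,\ZZ]\subseteq[\tau,\ZZ]$ for all $g$. This is a first-order condition, since $x\mapsto[g,x]$ is an endomorphism of $\ZZ$. In $G$ the element $t$ is primitive. In $H_p$ every primitive element has $\eps(\tau)=\pm1$, as one sees in the factor $\Z^2$.

Let $\eps(\tau)=\pm1$ and put $X=[\tau,\ZZ]$. Then $X=0\times JA$ in $G$, and $X=(0\times JA)\times(0\times p\Z)$ in $H_p$. For each $g$, the rule $[\tau,x]\mapsto[g,x]$ defines multiplication by $\eps(g)\eps(\tau)$ on $X$. Since $X$ has an element of infinite order, these endomorphisms form a ring isomorphic to $\Z$. So $\langle X,\Z\rangle$ is interpreted with the parameter $\tau$, by the same formulas in both groups. In particular $\rho_m(X)$ is definable from $\tau$.

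Choose $m$ with $\rho_m(B_p)=B_p$. Consider the sentence which says that for some primitive $\tau$
$$X\cap p\ZZ\subseteq pX+\rho_m(X).$$

It holds in $G$ with $\tau=t$. Here $X=\bigoplus_ip_iB_{p_i}$, and we consider the components of an element of $X\cap p\ZZ$. If $p_i\neq p$, the component lies in $p_iB_{p_i}\cap pB_{p_i}=pp_iB_{p_i}\subseteq pX$. If $p_i=p$, the summand $pB_p$ of $X$ is a homomorphic image of $B_p$, so it lies in $\rho_m(X)$.

It fails in $H_p$. For every primitive $\tau$, the element $(0,p)$ of $\Z^2$ lies in $X\cap p\ZZ$. But the projection $X\to p\Z$ kills $\rho_m(X)$ and maps $pX$ into $p^2\Z$.
\end{proof}

\section{The word problem and the proofs of the main theorems}\label{word:sec}

\begin{prop}\label{word:prop}
The construction can be carried out so that $G$ has decidable word problem.
\end{prop}
\begin{proof}
Each group $B$ of Section~\ref{abelian:sec} comes with a basis of $B\otimes\Q$ in which its generators have computable coordinates. For $\exists_r$ and $\forall_r$, take the bases of the $B_i\otimes\Q$ together with $b$. For $B^\infty$, take the tensors of basis vectors almost all of which equal $b$. Replace $B_p$ by its image in $B_p\otimes\Q$. Proposition~\ref{Bp:prop} remains true, and the word problem of $B_p$ is now decidable uniformly in $p$. We index generators and relators by the stages of their enumeration, so that all our complexes are computable.

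Call a subgroup \emph{decidable} if membership in it is decidable. The group $\LL$ has decidable word problem, and $\A$ is decidable in it. These two properties pass to twists and central products. They also pass to amalgams and HNN extensions along decidable subgroups, because reduced forms can then be computed; and the vertex groups are decidable in the result. We use the second part of Fact~\ref{higman} for every embedding in a finitely presented group. It remains to check that $\A\times D$ is decidable whenever we attach a group along $D$.

For $D=V_j$, project the given element to $F$. By~\eqref{Vj:eqn} we can test whether the projection comes from $V_j$, compute its unique preimage there, and compare modulo $\A$. The same works for $V_{ij}$, with the non-empty intersections of an $i$-star and a $j$-star, which are disjoint cones, in place of the stars.

For a subgroup $\langle V,M\rangle$ as in Corollary~\ref{attach:cor}, a reduced form represents an element of $\A\times\langle V,M\rangle$ exactly when all its factors from $\Gamma$ lie in $\A\times V$. This covers the $D_j$.

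For $D_{12}$, $D_{23}$ and $D_{34}$, one coordinate modulo $\A$ computably determines the others. Finally, $P$ and $\theta(P)$ are decidable in $G_1$, because each is the central product of $C$ and a vertex group of an iterated amalgam.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{mainthm}.} Combine Propositions~\ref{fp:prop}, \ref{positive:prop}, \ref{negative:prop} and~\ref{word:prop}.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{degree:thm}.} The word problem of a finitely presented group is c.e., uniformly in the presentation. So the statement that two given presentations define groups which agree on the $k$-th sentence translates effectively into a sentence of arithmetic. Hence both sets in the theorem are $\Pi^0_\omega$.

Let $\PP$ be a $\Pi^0_\omega$-complete set of primes, and let $G$ be given by Theorem~\ref{mainthm}. The computable maps $p\mapsto(G,H_p)$ and $p\mapsto H_p$ reduce $\PP$ to the two sets.\qed

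\medskip
\noindent\emph{Proof of Theorem~\ref{alternation:thm}.} Keep the same $\PP$ and $G$, and fix $n$. Let $\PP_n$ be the set of primes $p$ for which $G\leq H_p$ preserves all formulas with at most $n$ alternations. Satisfaction of such formulas in $G$ and in $H_p$ is arithmetical, uniformly in $p$. So $\PP_n$ is arithmetical. It contains $\PP$ by Theorem~\ref{mainthm}(a), and $\PP$ is not arithmetical. Hence there is $p\in\PP_n\setminus\PP$, and $H=H_p$ is as required by Theorem~\ref{mainthm}(b).\qed

\begin{rem}
The group $G$ contains non-abelian free subgroups, and the construction gives no control over its finite quotients. The theorems therefore do not settle Problems 1--3 within the classes of solvable, linear or residually finite groups.
\end{rem}

\end{document}
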